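\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\def\proof{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\sC{{\mathsf C}}
\def\pw{{\mathsf p}}
\def\cI{{\mathcal I}}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\cR{{\mathcal R}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}

\title{Clustering of Jack polynomials on Riemann surfaces\\ and the Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clustering condition of the Jack polynomials with parameter $-(k+1)/(r-1)$ is local, so it defines quantum Hall wavefunctions on any compact Riemann surface. We count these wavefunctions for all $(k,r)$, on every surface, for any fixed number of quasiholes and sufficiently many particles. The number of ground states is the Verlinde number of $SU(r)$ at level $k$, there is no denser state, and the generalized Pauli principle holds on the torus.
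\end{abstract}

\section{Introduction}

Let $k\ge1$ and $r\ge2$ be integers such that $k+1$ and $r-1$ are coprime. Bernevig and Haldane \cite{BH1} proposed the Jack polynomials with parameter $-(k+1)/(r-1)$ as wavefunctions for the fractional quantum Hall effect at filling $k/r$. The family contains the Laughlin states ($k=1$), the Moore--Read and Read--Rezayi states ($r=2$) and the Gaffnian ($k=2$, $r=3$) \cite{SRCB}. These polynomials are distinguished by their behaviour when variables collide. Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} showed that they span an ideal. Clustering properties conjectured in \cite{BH1,BH2} were established in \cite{BF,BGS}, and by Colmenarejo, Dunkl and Luque \cite{CDL} through factorizations of Macdonald polynomials. All this work concerns the plane or the sphere. But a clustering condition can be imposed on any surface, and the number of its solutions there is the basic invariant of a topological phase \cite{WN}.

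This number is known in two cases. For $k=1$ the solutions are the sections of a line bundle, and Klevtsov and Zvonkine \cite{KZ} proved the degeneracy $r^g$ predicted by Wen and Niu. For $r=2$ it was predicted in \cite{RG,OKSNT,ABKW}. In that case polarization identifies the solutions with hypersurfaces of given multiplicity along a projective curve, which Thaddeus \cite{Th} counted in his proof of the rank two Verlinde formula. For $k\ge2$ and $r\ge3$ we know of no proof in positive genus, even of the rule used to count states on the torus \cite{BR}. The conformal field theory attached to these states \cite{FJMM,ES} is not unitary.

We solve the problem for all $(k,r)$. The main result, Theorem \ref{main}, expresses the number of states in genus $g$ through the number of states on the sphere. When the number of particles is a large multiple of $k$, it shows that every surface of genus $g$ carries exactly
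\begin{equation}\label{verlinde}
\Big(\frac r{k+r}\Big)^{g}\sum_{S}\ \prod_{\zeta\in S,\ \zeta'\notin S}|\zeta-\zeta'|^{\,g-1}
\end{equation}
independent ground states. Here $\zeta,\zeta'$ are $(k+r)$th roots of unity and $S$ runs over the sets of $k$ such roots. This is the Verlinde number of $SU(r)$ at level $k$ \cite{Bea}, although no bundle of rank $r$ enters the problem.

The core of the proof is the vanishing of a first cohomology group. We deduce it from a factorization of the kind studied in \cite{CDL}, which implies that the number of states cannot jump when the surface is deformed or when quasiholes collide. The semi-infinite modules used in this step go back to Feigin and Stoyanovsky \cite{FS}. Regluing a disc and degenerating to a nodal curve are the methods of Tsuchiya, Ueno and Yamada \cite{TUY}. The vanishing is an analogue of that of the first chiral homology of a rational vertex algebra, studied in \cite{vEH,Naf,Zue}. We use no result on vertex algebras.

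Section \ref{Back} collects what we need about Jack polynomials. Section \ref{Hall} defines the states on a surface and gives the main theorem. In Section \ref{Semi} we draw the consequences of the factorization formula, and in Section \ref{Van} we prove the vanishing theorem. The states are counted in Section \ref{Count}. Section \ref{Concl} contains a corollary and some open questions.

\section{Background}\label{Back}

\subsection{Partitions and labels}

We write partitions in \emph{increasing} order, $\lambda=[\lambda_1\le\dots\le\lambda_N]$, and we allow zero and negative parts. We write $\lambda+\delta_j$ for $\lambda$ with $\lambda_j$ increased by one. The partition $\lambda$ is \emph{admissible} if $\lambda_{i+k}\ge\lambda_i+r$ for all $i$.

A \emph{label} is a sequence of integers $b=(b_1,\dots,b_k)$ with $b_1\le\dots\le b_k\le b_1+r$. We put $|b|=b_1+\dots+b_k$, and we extend $b$ to all indices by $b_{i+k}=b_i+r$. We write $\lambda\ge b$ if $\lambda_i\ge b_i$ for $i\le\min(k,N)$, and labels are compared in the same way. There are two operations on labels:
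\[
\sigma b=(b_2,\dots,b_{k+1}),\qquad b^+=\big(\max(b_i,b_1+1)\big)_{1\le i\le k}.
\]
The first is invertible, and $\sigma^kb=b+r$. The constant label $(m,\dots,m)$ is denoted by $m^k$.

\subsection{Jack polynomials}

Let $\Lambda_N$ be the ring of symmetric polynomials in $x_1,\dots,x_N$, and put $\pw_m=\sum x_i^m$ and $\ell_m=\sum x_i^{m+1}\partial_i$. Let $P_\lambda$ be the monic Jack polynomial with parameter $1/\theta$. The following facts are classical for generic $\theta$ \cite[Chapter VI]{Mac}.
\begin{itemize}
\item[(J1)] $P_\lambda$ is homogeneous, and its monomials $x^\mu$ satisfy $\mu_1+\dots+\mu_j\ge\lambda_1+\dots+\lambda_j$ for all $j$. Adding $1$ to all parts multiplies $P_\lambda$ by $x_1\cdots x_N$. Inverting the variables changes the signs of the parts.
\item[(J2)] $P_\lambda$ is an eigenfunction, with eigenvalue $\sum\lambda_i(\lambda_i+(2i-N-1)\theta)$, of
\[
\cD=\sum_i(x_i\partial_i)^2+\theta\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j).
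\]
\item[(J3)] Split the variables into $j$ variables $x$ and $N-j$ variables $y$. Then $P_\lambda=\sum_\mu P_\mu(x)f_\mu(y)$, where $\mu_i\ge\lambda_i$ for $i\le j$. The term of lowest degree in $x$ is $P_{[\lambda_1,\dots,\lambda_j]}(x)P_{[\lambda_{j+1},\dots,\lambda_N]}(y)$.
\item[(J4)] For $f\in\Lambda_N$, the product $fP_\mu$ involves only $P_\lambda$ with $\lambda_i\ge\mu_i$ for all $i$. Moreover $\pw_1P_\mu=\sum_j\psi_jP_{\mu+\delta_j}$, summed over the $j$ for which $\mu+\delta_j$ is a partition, where
\[
\psi_j=\prod_{i>j}\frac{(\mu_i-\mu_j+(i-j-1)\theta)(\mu_i-\mu_j-1+(i-j+1)\theta)}{(\mu_i-\mu_j+(i-j)\theta)(\mu_i-\mu_j-1+(i-j)\theta)}.
\]
\item[(J5)] $P_\lambda(1,\dots,1)=\prod_{i<j}((j-i+1)\theta)_{\lambda_j-\lambda_i}/((j-i)\theta)_{\lambda_j-\lambda_i}$, with rising factorials.
\end{itemize}
The \emph{root} of a symmetric Laurent polynomial is its lexicographically smallest exponent. By (J1), the root of $P_\lambda$ is $\lambda$. We say that $f$ lies in a space $J$ \emph{as a function of $j$ variables} if all its coefficients with respect to the other variables belong to $J$.

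From now on $\theta=-(r-1)/(k+1)$.

\begin{theorem}[{\cite[Sections 2 and 3]{FJMM}}]\label{fjmm}
If $\lambda$ is admissible, then $P_\lambda$ has no pole at this value of $\theta$. The span $I_N$ of the admissible $P_\lambda$ with $\lambda_1\ge0$ is an ideal of $\Lambda_N$, stable under $\ell_m$ for $m\ge-1$. Its elements lie in $I_{N-1}$ as functions of $N-1$ variables. For admissible $\mu$, the formula for $\pw_1P_\mu$ remains true when the non-admissible terms are omitted.
\end{theorem}

By (J1), the span $I_N^\times$ of all the admissible $P_\lambda$ is stable under $\pw_m$ and $\ell_m$ for every $m\in\Z$.

\subsection{Locality and factorization}

Let $I_N^b$ be the span of the admissible $P_\lambda$ with $\lambda\ge b$. Thus $I_N=I_N^{0^k}$ and $I^{b+1}_N=x_1\cdots x_NI_N^b$. If $b_1\ge0$ and $j\le k$, let $J_j^b\subset\Lambda_j$ be the span of the $P_\mu$ such that $\mu\ge b$ or $\mu_j\ge b_k$.

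\begin{lemma}\label{local}
Suppose $b_1\ge0$.
\begin{enumerate}
\item The quotient $\Lambda_{k+1}/I_{k+1}$ is supported on $x_1=\dots=x_{k+1}$. Each $J_j^b$ is an ideal, stable under $\ell_m$ for $m\ge0$, whose quotient is supported at the origin.
\item A polynomial $f\in\Lambda_N$ belongs to $I_N^b$ if and only if it lies in $I_{k+1}$ as a function of $k+1$ variables and in $J_j^b$ as a function of $j$ variables, for all $j\le k$. Conditions on more than $N$ variables are void.
\end{enumerate}
In particular $I_N^b$ is an ideal, and its elements lie in $I_j^b$ as functions of $j$ variables for all $j\le N$.
\end{lemma}

\proof There are boundedly many non-admissible partitions with $k+1$ nonnegative parts in each degree. So the support of $\Lambda_{k+1}/I_{k+1}$ has dimension at most one. It is stable under translations and dilations, hence it is the diagonal.

In $j\le k$ variables every partition is admissible, so (J3) and (J4) survive the specialization. Hence $J_j^b$ is a homogeneous ideal of finite codimension. It is stable under $\cD$, and therefore under $\ell_m$, because $[\cD,\pw_m]=2m\ell_m+\cD(\pw_m)$.

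The conditions in 2 are necessary by Theorem \ref{fjmm} and (J3). Conversely, let $f\ne0$ be homogeneous and satisfy them, and let $\lambda$ be its root. Extracting coefficients shows that $[\lambda_i,\dots,\lambda_{i+k}]$ is the root of an element of $I_{k+1}$, so $\lambda$ is admissible. Likewise $[\lambda_1,\dots,\lambda_j]$ is the root of an element of $J^b_j$, so there is no first index $j\le k$ with $\lambda_j<b_j$. Subtract a multiple of $P_\lambda$ from $f$ and repeat.\qed

For $f\in I_N^b$, let $\rho f$ be the coefficient of $x_N^{b_1}$ in $f$. By (J3), $\rho P_\lambda$ is $P_{[\lambda_2,\dots,\lambda_N]}$ if $\lambda_1=b_1$, and is zero otherwise. This gives an exact sequence, of the type introduced for $r=2$ in \cite{CLM}:
\begin{equation}\label{es}
0\to I_N^{b^+}\to I_N^b\xrightarrow{\ \rho\ }I_{N-1}^{\sigma b}\to0.
\end{equation}
Up to a scalar, the element of lowest degree in $I_N^b$ is the \emph{ground state} $\Psi_N^b=P_{[b_1,\dots,b_N]}$. In the next statement, $w^k$ as an argument stands for $k$ variables equal to $w$. For $b=0^k$, the statement is the clustering property of \cite{BF,BGS,CDL}.

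\begin{proposition}\label{cluster}
One has $P_b(1^k)\ne0$. For $f\in I^b_{N+k}$,
\[
f(x_1,\dots,x_N,w^k)=w^{|b|}\prod_{i}(x_i-w)^r\cdot\kappa_wf,
\]
where $\kappa_wf\in I_N^b[w]$ and $\prod x_i^r\cdot\kappa_0f=P_b(1^k)\rho^kf$. In particular
\begin{equation}\label{fact}
\Psi^b_{N+k}(x,w^k)=P_b(1^k)\,w^{|b|}\prod_i(x_i-w)^r\,\Psi^b_N(x).
\end{equation}
\end{proposition}

\proof The first claim follows from (J5), since $j\theta\notin\Z$ for $1\le j\le k$. For the rest we may assume $b_1\ge0$. By Lemma \ref{local}, $f(x,y)=\sum_{\mu\ge b}f_\mu(x)P_\mu(y)$ with $f_\mu\in I_N^b$ and $f_b=\rho^kf$. So $w^{-|b|}f(x,w^k)$ belongs to $I^b_N[w]$ and has constant term $P_b(1^k)\rho^kf$.

For $b=0^k$, this constant term lies in $I_N^{r^k}$ and is divisible by $\prod x_i^r$. Since $I_{N+k}$ is invariant under translations, $\prod(x_i-w)^r$ divides $f(x,w^k)$, whatever $b$ is. This divisor is prime to $w$ and, up to sign, monic in $w$. Hence the quotient has coefficients in $I_N^b$. Finally $\kappa_w\Psi^b_{N+k}$ has the same degree as $\Psi_N^b$, which gives (\ref{fact}).\qed

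\section{Quantum Hall states on a Riemann surface}\label{Hall}

\subsection{The wavefunctions}

Let $C$ be a compact Riemann surface of genus $g$, and let $L$ be a line bundle of degree $d$, the magnetic flux. The wavefunctions of $N$ bosons in the lowest Landau level are the symmetric sections of $L^{\boxtimes N}$. These are the sections of a line bundle $L^{(N)}$ on the symmetric power $C^{(N)}$.

By Theorem \ref{fjmm}, the completion of $I_{k+1}$ is unaffected by a change of coordinate or of trivialization. It therefore defines a subsheaf of $L^{(k+1)}$, with quotient supported on the diagonal. The \emph{Jack states} are the sections of $L^{(N)}$ that lie in this subsheaf as functions of $k+1$ variables. They form a space $\cH_N(C,L)$, the kernel of a $(k+1)$-body contact interaction. By Lemma \ref{local}, on the sphere this is the span of the admissible $P_\lambda$ with parts in $\{0,\dots,d\}$.

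We also need pinned quasiholes. A \emph{system} $\sC$ consists of $C$, $L$, $N$ and $n\ge1$ distinct points $p_1,\dots,p_n$ carrying labels $b^1,\dots,b^n$. Its sheaf $\cI(\sC)\subset L^{(N)}$ is cut out by the condition above together with the ideals $J_j^{b^a}$ at the points $p_a$. Adding $m$ to $b^a$ has the same effect as replacing $L$ by $L(-mp_a)$. We use this rule to define $\cI(\sC)$ for negative labels. It also shows that a point with a constant label can be forgotten.

The sheaf $\cI(\sC)$ is coherent. All the conditions concern variables that come together. So its completed stalk at a divisor $\sum N_qq$ is the completed tensor product of the $I_{N_q}^{b(q)}$, where $b(q)$ is the label at $q$, or $0^k$ if $q$ is unmarked. This description also shows that the sheaves are flat in families of systems. We write $H^i(\sC)$ for the cohomology of $\cI(\sC)$ and $h^i(\sC)$ for its dimension. The \emph{excess} of $\sC$ is
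\[
E=kd-r\big(N+k(g-1)\big)-\sum_a|b^a|.
\]
It is the number of elementary quasiholes that remain free.

Choose a marked point, with label $b$. Let $\sC^+$ be obtained by replacing $b$ with $b^+$, and $\sigma\sC$ by replacing $b$ with $\sigma b$ and $N$ with $N-1$. Then (\ref{es}) gives
\begin{equation}\label{ES}
0\to\cI(\sC^+)\to\cI(\sC)\xrightarrow{\ \rho\ }\cI(\sigma\sC)\to0,
\end{equation}
where $C^{(N-1)}$ is embedded in $C^{(N)}$ by adding the marked point. The system $\sigma\sC$ has excess $E$, and $\sC^+$ has smaller excess.

\subsection{The main result}

In terms of occupation numbers, a partition is admissible if any $r$ consecutive orbitals hold at most $k$ particles. The transfer matrix $T(z)$ of this rule is indexed by the $\binom{k+r-1}{k}$ vectors $(n_1,\dots,n_{r-1})$ of nonnegative integers with sum at most $k$. Its entry from $(n_1,\dots,n_{r-1})$ to $(n_2,\dots,n_r)$ is $z^{n_r}$ if $n_1+\dots+n_r\le k$. All other entries vanish.

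We will see that the eigenvalues $A_j(z)$ of $T(z)$ are distinct and nonzero. Hence there are unique algebraic functions $B_j(z)$ such that
\begin{equation}\label{sphere}
\sum_Nz^N\dim\cH_N(\mathbb P^1,\mathcal O(d))=\sum_jA_j^dB_j\qquad(d\ge0).
\end{equation}
We will also see that $B_j\ne0$. For a rational function of $z$, we denote by $[z^N]$ the coefficient of $z^N$ in its expansion at infinity.

\begin{theorem}\label{main}
Let $g\ge0$ and $E\in\Z$. There is an integer $N_0$ with the following property. For every $N\ge N_0$, every compact Riemann surface $C$ of genus $g$, and every line bundle $L$ whose degree satisfies $kd-r(N+k(g-1))=E$,
\[
\dim\cH_N(C,L)=[z^N]\sum_jA_j^d\,B_j^{1-g}.
\]
In particular, in this range:
\begin{enumerate}
\item If $E<0$, then $\cH_N(C,L)=0$.
\item If $E=0$ and $k$ divides $N$, the dimension is the Verlinde number {\rm(\ref{verlinde})}. If $E=0$ and $N$ is arbitrary, the term of $S$ in {\rm(\ref{verlinde})} must be multiplied by $(-1)^{(k-1)N}\omega_S^{-(k+r)N/k}$, where $\omega_S=\prod_{\zeta\in S}\zeta$.
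\item If $g=1$, the dimension is the number of ways to put $N$ particles on a ring of $d$ orbitals with at most $k$ in any $r$ consecutive orbitals.
\end{enumerate}
\end{theorem}

\begin{example}\rm
For the Moore--Read state ($k=r=2$) we find $2^{g-1}(2^g+(-1)^N)$ ground states, as predicted in \cite{RG}. For the Gaffnian, $E=0$ forces $N$ to be even, and the number is
\[
3^g\Big[\Big(\frac{5+\sqrt5}2\Big)^{g-1}+\Big(\frac{5-\sqrt5}2\Big)^{g-1}\Big]=1,\ 6,\ 45,\ 405,\ \dots\qquad(g=0,1,2,3,\dots).
\]
Some lower bound on $N$ is needed. For $N=k$ and $E=0$ there is no clustering condition, and the dimension is $\binom{(r-1)g+k}{k}$.
\end{example}

\section{Factorization and the semi-infinite limit}\label{Semi}

\subsection{Splitting the ground state}

The next result is a limiting form of the rank saturation expected in the theory of entanglement spectra \cite{CHRB}.

\begin{proposition}\label{span}
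The space $I_N^b$ is spanned by the polynomials $\Psi^b_{N+N'}(x_1,\dots,x_N,y)$, where $N'\ge0$ and $y\in(\C^*)^{N'}$.
\end{proposition}

\proof Their span $\cR\subset I_N^b$ is also spanned by the coefficients with respect to $y$. So it is graded, and it contains the derivatives with respect to $y$. Let $\widehat\cR$ be its completion. Put $f=\Psi^b_{N+N'}(x,y)$ and $F=\prod_i(1-x_i/w)^r$.

By (\ref{fact}), for general $w$, adding $k$ entries $w$ to $y$ multiplies $f$ by $F$ and by a nonzero constant. The coefficients of $F$ generate $\Lambda_N$. Hence $\cR$ is a $\Lambda_N$-module.

Now write the equation (J2) in all $N+N'$ variables, and expand
\[
\frac{x_i+y_j}{x_i-y_j}=-1-2\sum_{m\ge1}(x_i/y_j)^m.
\]
All terms in which no derivative acts on $x$ lie in $\widehat\cR$, and so does $\ell_0f$. With operators acting on $x$, there remains
\begin{equation}\label{Dy}
\Big(\cD-2\theta\sum_{m\ge1}\pw_{-m}(y)\,\ell_m\Big)f\in\widehat\cR .
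\end{equation}
Replace $y$ by $(y,w^k)$. Then $f$ becomes a multiple of $Ff$, and $\pw_{-m}(y)$ increases by $kw^{-m}$. Modulo $\widehat\cR$ one has
\[
\ell_m(Ff)\equiv F\ell_mf,\qquad \cD(Ff)\equiv F\Big(\cD f-2r\sum_{m\ge1}w^{-m}\ell_mf\Big).
\]
Divide the new relation by $F$ and subtract (\ref{Dy}). This gives $(r+k\theta)\sum_m w^{-m}\ell_mf\in\widehat\cR$. Since $r+k\theta=(k+r)/(k+1)\ne0$, the space $\cR$ is stable under the $\ell_m$. By (\ref{Dy}) it is stable under $\cD$.

Let $\mu$ and $\lambda=\mu+\delta_j$ be admissible. Each factor in $\psi_j$ has the form $u+v\theta$, with integers $u\ge\lambda_i-\lambda_j$ and $0\le v\le i-j+1$ that are not both zero. It vanishes only if $(u,v)=(s(r-1),s(k+1))$ with $s\ge1$. But then $i-j\ge sk$, so $u\ge sr$, which is absurd. Thus $\psi_j\neq0$. For $i>j$, the eigenvalues of $\cD$ at $\mu+\delta_i$ and $\mu+\delta_j$ differ by twice one of these factors, so they are distinct. Consequently $P_\mu\in\cR$ implies $P_\lambda\in\cR$.

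Finally, $\cR$ contains $\Psi_N^b$. Any other admissible $\lambda\ge b$ stays admissible when we lower by one its first part with $\lambda_j>b_j$. Induction on the degree completes the proof.\qed

\subsection{Modules}

Let $\mathcal A=\C[e_j:j\in\Z]$. It acts on symmetric Laurent polynomials and series: $e_jf$ is the coefficient of $x_N^j$ in $f(x_1,\dots,x_N)$. By Lemma \ref{local}, $\bigoplus_NI_N^b$ is stable under this action. Let $\mathfrak a^b$ be its annihilator.

Let $W_N^b=\mathcal A/\mathfrak a^b$, graded so that the generator has degree $N$ and each $e_j$ has degree $-1$. Its component of degree $N-j$ is the graded dual of $I_j^b$. Dualizing (\ref{es}) gives
\begin{equation}\label{esW}
0\to W_{N-1}^{\sigma b}\xrightarrow{\ e_{b_1}}W_N^b\to W_N^{b^+}\to0 .
\end{equation}
By a \emph{module} we mean a graded $\mathcal A$-module in which every element is killed by some $\mathfrak a^b$. Modules form an abelian category, with morphisms of degree zero. A module is \emph{standard} if it has a finite filtration whose quotients are of the form $W_N^b$. A module $X$ is \emph{flabby} if $\Hom(W_N^b,X)\to\Hom(W^{\sigma b}_{N-1},X)$ is onto for all $b$ and $N$.

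\begin{lemma}\label{delta}
Let $F^0,F^1$ be contravariant functors that turn short exact sequences of standard modules into the usual six-term exact sequences. Fix $N$. Suppose that $F^0(W_{N'}^c)\to F^0(W_{N'-1}^{\sigma c})$ is onto for all $c$ and all $N-k<N'\le N$. Then $F^1(W_N^b)\to F^1(W_N^a)$ is injective whenever $a\le b$.
\end{lemma}

\proof The hypothesis says that $F^1(W^{c^+}_{N'})\to F^1(W^c_{N'})$ is injective. Suppose $a\neq b$, and let $j\le k$ be the last index with $a_j<b_j$. We prove injectivity in all degrees $N-k+j\le N'\le N$, by induction on the pair $(j,b_j-a_1)$ ordered lexicographically.

If $a_1<b_1$, then $a^+\le b$, and we factor through $a^+$. If $a_1=b_1$, then (\ref{esW}) for $a$ maps to (\ref{esW}) for $b$. Let $\xi\in F^1(W^b_{N'})$ have image zero. By induction for $(\sigma a,\sigma b)$, its image in $F^1(W^{\sigma b}_{N'-1})$ is zero. So $\xi$ comes from $F^1(W^{b^+}_{N'})$. By induction for $(a^+,b^+)$, this group embeds in $F^1(W^{a^+}_{N'})$, hence in $F^1(W^a_{N'})$. Therefore $\xi=0$.\qed

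\begin{corollary}\label{ext}
If $X$ is flabby and $M$ is standard, then $\Ext^1(M,X)=0$.
\end{corollary}

\proof We may take $M=W_N^b$. In an extension of $M$ by $X$, a lift of the generator is killed by $\mathfrak a^a$ for some $a\le b$. So the class of the extension vanishes in $\Ext^1(W_N^a,X)$, and Lemma \ref{delta} applies.\qed

\subsection{The semi-infinite module}

\begin{proposition}\label{flabby}
The increasing union $V^c_N=\bigcup_{m}W_{N+m}^{\sigma^{-m}c}$ is flabby.
\end{proposition}

\proof We may take $N=0$ and drop it from the notation. Let $v_m$ be the generator of $W_m^{\sigma^{-m}c}$. Passing to the limit in the Jack bases gives a decomposition $V^c=\bigoplus V^c_{j,l}$, with $V^c_{j,l}$ in degree $-j$. The dual of $V^c_{j,l}$ has a basis indexed by the admissible sequences $(\lambda_i)_{i\le j}$ with $\lambda_i\ge c_i$ and $\sum(\lambda_i-c_i)=l$. There are finitely many of these, because $\lambda_i>c_i$ implies $\lambda_{i+k}>c_{i+k}$.

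Let $Y=\bigoplus(V^c_{j,l})^*$, where $e_i$ acts as the transpose of $e_{-i}$. Invert the variables, and put $c^*_i=-c_{1-i}$. Then the part of $Y$ of degree $j$ has a basis $P_\mu$, indexed by the infinite admissible partitions $\mu=[\mu_1,\mu_2,\dots]$ with $\mu_i=c^*_{i-j}$ for large $i$. The symbol $P_\mu$ stands for the family of its long truncations, on which $\mathcal A$ acts as usual. An element of $Y$ is killed by $\mathfrak a^b$ exactly when all its terms satisfy $\mu\ge b$. For $\mu\ge\sigma b$ we have $e_{b_1}P_{[b_1,\mu]}=P_\mu$. So $Y$ is a flabby module.

Let $v^*_m$ be the generators of $V^{c^*}$. Sending $v_m^*$ to $P_{[c^*_{1-m},c^*_{2-m},\dots]}$ defines a morphism $V^{c^*}\to Y$. It corresponds to a pairing between $V^{c^*}_{-j,l}$ and $V^c_{j,l}$, namely
\[
\langle u'v^*_{m'},uv_m\rangle=u\,\overline{u'}\,P_{[c_{1-m},\dots,c_{m'}]}\qquad(u,u'\in\mathcal A),
\]
where $\overline{e_i}=e_{-i}$. Proposition \ref{span} says that no nonzero vector $uv_m$ is orthogonal to all of $V^{c^*}$. By (J1), the pairing is unchanged when $c$ and $c^*$ are exchanged. So it is perfect, and $V^{c^*}\simeq Y$. Every label has the form $c^*$.\qed

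\section{A vanishing theorem}\label{Van}

\begin{theorem}\label{van}
Let $g\ge0$, $n\ge1$ and $E\in\Z$. There is an integer $N_0$ such that $H^1(\sC)=0$ for every system of genus $g$ with $n$ marked points, excess $E$ and $N\ge N_0$.
\end{theorem}

We call this statement $\mathrm V(g,n,E)$. The proof occupies the whole section. For fixed $g$ and $n$ it is an induction on $E$.

\subsection{Towers}

The induction starts from the following bound.

\begin{lemma}\label{crude}
There is an integer $E_0=E_0(g,n)$ such that $H^0(\sC)=H^1(\sC)=0$ whenever $E\le-E_0$ and $N\ge k+2$.
\end{lemma}

\proof Normalize the labels so that $b^a_1=0$, changing $L$ accordingly. Then $E-kd+rN$ is bounded in terms of $g$ and $n$.

Suppose $d<0$. By the K\"unneth formula, $H^0$ and $H^1$ of $L^{(N)}$ vanish. The quotient $L^{(N)}/\cI(\sC)$ embeds in a sum of direct images of sheaves $\mathcal Q\boxtimes L^{(N-j)}$ on $C^{(j)}\times C^{(N-j)}$, with $j\le k+1<N$. These have no sections. The claim follows in this case.

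Suppose $d\ge0$. If $E_0$ is large, then $N\ge k+3$. So (\ref{ES}) reduces the claim to two systems that satisfy the hypotheses and have a smaller value of $kd-\sum|b^a|$. After finitely many steps we reach the first case.\qed

The \emph{tower} over $\sC$ is the sequence of systems $\sC[m]=\sigma^{-m}\sC$, where $\sigma$ acts at $p_1$. They all have the same excess, and $\sC[m]$ has $N+m$ particles. We call $\sC$ \emph{stable} if $H^i(\sC[m])\to H^i(\sC)$ is onto for $i=0,1$ and all $m\ge0$.

\begin{lemma}\label{tower}
Assume $\mathrm V(g,n,E')$ for all $E'<E$. Consider systems of genus $g$ with $n$ marked points.
\begin{enumerate}
\item There is an integer $N_1$ such that $H^1(\sC[1])\to H^1(\sC)$ is injective for all $\sC$ of excess at most $E$ with $N\ge N_1$.
\item If $\sC$ has excess at most $E$, then $\sC[m]$ is stable for large $m$.
\item Suppose that for each $\sC$ of excess $E$ one has $H^1(\sC[m])=0$ for large $m$. Then $\mathrm V(g,n,E)$ holds.
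\end{enumerate}
\end{lemma}

\proof By the assumption and Lemma \ref{crude}, there is an $N_1$ such that $H^1$ vanishes for all systems of excess less than $E$ with $N\ge N_1$. By (\ref{ES}), the maps in a tower are then injective on $H^1$ and surjective on $H^0$. Since $h^1(\sC[m])$ eventually stops decreasing, 1 and 2 follow.

The systems of excess $E$ with $N=N_1$ and normalized labels all occur in a family over a scheme of finite type. Their towers contain all the systems of excess $E$ with $N\ge N_1$. The loci where $H^1(\sC[m])\ne0$ are closed, decreasing in $m$, and have empty intersection. So they are empty for large $m$.\qed

\subsection{Deforming the condition at a point}

Fix a system, together with a local coordinate and a trivialization of $L$ at $p=p_1$. For an affine open set $U\ni p$, let $X_N(U)$ be the space of sections of $\cI$ over $(U\setminus p)^{(N)}$. Expansion at $p$ makes $X(U)=\bigoplus_NX_N(U)$ a module. The space $\Hom(W_N^b,X(U))$ consists of the sections over $U^{(N)}$ for the system with label $b$ at $p$. Since $U^{(N)}$ is affine, (\ref{ES}) shows that $X(U)$ is flabby.

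Choose distinct points $q_0,q_1,\dots$ different from $p$, and put $U_i=C\setminus q_i$. For every $N$, the affine sets $U_i^{(N)}$ cover $C^{(N)}$. For a standard module $M$, define $H^i(M)$ as the \v Cech cohomology of $U\mapsto\Hom(M,X(U))$ for the family $(U_i)$. By Corollary \ref{ext}, short exact sequences of standard modules give long exact sequences. Moreover $H^i(W_N^b)$ is the cohomology of the system with $N$ particles and label $b$ at $p$. We call $W_N^b$ stable if this system is stable.

\begin{lemma}\label{add}
If $M$ has a filtration with stable quotients $M_i=W^{c^i}_{N_i}$, then $h^1(M)=\sum_ih^1(M_i)$.
\end{lemma}

\proof Let $M_1=W_N^c$ be the first step of the filtration. By Proposition \ref{flabby} and Corollary \ref{ext}, the inclusion $M_1\to V_N^c$ extends to $M$. Since $M$ is finitely generated, the extension takes values in some $W_{N+m}^{\sigma^{-m}c}$. By stability, $H^i(M)\to H^i(M_1)$ is therefore onto for $i=0,1$. The long exact sequence gives $h^1(M)=h^1(M_1)+h^1(M/M_1)$, and we conclude by induction.\qed

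Let $R_l=\C[t]/(t^l)$, and let a hat denote completion. A \emph{local condition} over $R_l$ is a sequence of closed free $R_l$-submodules $K_j\subset\widehat I_j^a\otimes R_l$, for some label $a$, such that $e_iK_j\subset K_{j-1}$ for all $i$ and $j$. Its continuous dual $M(K)$ is a quotient of $W_N^a\otimes R_l^*$. So $\Hom(M(K),X(U))$ consists of the elements of $X_N(U)\otimes R_l$ whose expansions at $p$ lie in $K_j$ as functions of $j$ variables, for all $j$. We say that a sheaf is \emph{given by $K$} if these are its sections over the sets $U^{(N)}$.

\begin{proposition}\label{lift}
Let $\mathcal F_t$ be a flat projective family of coherent sheaves over a smooth connected curve, with local parameter $t$. Suppose that for every $l$ its restriction over $R_l$ is given by a local condition $K$ at $p$. Suppose also that $M(K/tK)$ has a filtration with stable quotients $M_i$, independent of $l$. Then the general member satisfies $h^1(\mathcal F_t)=\sum_ih^1(M_i)$.
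\end{proposition}

\proof The powers of $t$ filter $M(K)$ by $l$ copies of $M(K/tK)$. By Lemma \ref{add}, the restriction over $R_l$ has $h^1=l\sum h^1(M_i)$. On the other hand, the cohomology of the family is computed by a finite complex of free modules over a discrete valuation ring. So this dimension is $l\,h^1(\mathcal F_t)+O(1)$ as $l\to\infty$, with $t$ general.\qed

\subsection{The sphere}

First let $n=1$, with $p_1=0$. Then $H^0(W^c_{N})$ is spanned by the admissible $P_\lambda$ with $\lambda\ge c$ and $\lambda_N\le d$. So $\rho$ is onto on $H^0$ for $N\ge2$. For $N>k$, Lemma \ref{delta} embeds $H^1(W_N^b)$ in $H^1(W_N^a)$, where $a$ is any sufficiently negative constant label. This last group vanishes by Serre's theorem, since $\mathcal O(p_1)^{(N)}$ is ample. This proves $\mathrm V(0,1,E)$.

Now let $n\ge2$. Assume $\mathrm V(0,n-1,E)$, and $\mathrm V(0,n,E')$ for $E'<E$. Let $\sC$ have excess $E$ and label $c$ at $p_1$. By Lemma \ref{tower}, it suffices to show that $H^1(\sC[m])=0$ for arbitrarily large $m$. We use induction on $|c|-kc_1$. If $c$ is constant, then $p_1$ can be forgotten in $\sC[km]$, and we are done.

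Otherwise we move an elementary quasihole from $p_1$ to $p_2$. Let $j$ be the first index with $c_j>c_1$. Then $b=c-\delta_j$ is a label, and
\[
(\sigma^{j-1}b)^+=\sigma^{j-1}c.
\]
Let $\sC'$ be $\sC$ with $c$ replaced by $b$. For $a=1,2$ and $0\le i<k$, put $\sC'_{a,i}=(\sigma^i\sC')^+$, with both operations performed at $p_a$. These systems have excess at most $E$, and $\sC'_{1,j-1}=\sC[1-j]$.

Choose a coordinate in which all the marked points are finite. Let $\cI_{N'}$ be the sheaf of $\sC'[km]$, where $N'=N+km$, and let $b^a$ now denote the labels of this system. Let $\cI_{N'-k}$ be the sheaf with the same labels and $N'-k$ particles. For $w\in\C$, consider
\[
f\longmapsto f(x,w^k)\prod_a(w-p_a)^{-|b^a|}.
\]
We apply Proposition \ref{cluster} to the completed stalks. It shows that this formula defines a morphism from the constant family $\cI_{N'}$ to the flat family $\cI_{N'-k}\otimes\mathcal O(-rw)^{(N'-k)}$. At every $w$, marked or not, the morphism is a nonzero multiple of the surjection $\rho^k$ at the point $w$. So its kernels $\mathcal K_w$ form a flat family. By (\ref{ES}), for $a=1,2$ the sheaf $\mathcal K_{p_a}$ is filtered by the sheaves of the systems $\sC'_{a,i}[km]$.

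Put $t=w-p_1$. Over $R_l$, the family is given by the local condition $K=\ker\kappa_t$. Its terms are free because $\kappa_0$ is onto. The module $M(K/tK)$ is filtered by the modules that correspond to the $\sC'_{1,i}[km]$, and these are stable for large $m$. Proposition \ref{lift} and semicontinuity give, for general $w$,
\[
h^1(\sC[km+1-j])\le\sum_ih^1(\sC'_{1,i}[km])=h^1(\mathcal K_w)\le h^1(\mathcal K_{p_2})\le\sum_ih^1(\sC'_{2,i}[km]).
\]
The systems $\sC'_{2,i}$ have label $b$ at $p_1$, and $|b|-kb_1<|c|-kc_1$. So the right side is zero for large $m$. This proves Theorem \ref{van} in genus zero.

\subsection{Degeneration to a nodal curve}

A \emph{window} is a partition $\nu=[\nu_1,\dots,\nu_j]$ with $0\le j\le k$ and with parts in $\{0,\dots,r-2\}$. We write $\#\nu=j$. Windows correspond to the indices of $T(z)$. Define two labels
\[
c(\nu)=\big((r-1)^{k-j},\nu_1+r,\dots,\nu_j+r\big),\qquad c'(\nu)=\big(1^{k-j},r-\nu_j,\dots,r-\nu_1\big).
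\]
The following description is immediate from the definition of admissibility.
\begin{quote}
$(*)$ The admissible partitions are exactly the unions $(-\mu')\cup\nu\cup\mu$, where $\nu$ is a window and $\mu\ge c(\nu)$, $\mu'\ge c'(\nu)$ are admissible.
\end{quote}

Let $C_0$ be obtained from a curve $\widetilde C$ of genus $g-1$ by identifying two points $p_+$ and $p_-$. Give it a line bundle $L$ of degree $d$ and $n$ labelled smooth points, and fix $N$. Let $\widetilde\sC_\nu$ be the system on $\widetilde C$ with $N-\#\nu$ particles and with the additional labels $c(\nu)$ at $p_+$ and $c'(\nu)$ at $p_-$. Extend the data on $C_0$ to a one-parameter smoothing, with local equation $xy=t$ at the node. Let $\sC_t$ be the resulting systems of genus $g$, for $t\neq0$. Since $|c(\nu)|+|c'(\nu)|=r(k+\#\nu)$, the systems $\widetilde\sC_\nu$ and $\sC_t$ have the same excess.

\begin{proposition}\label{nodal}
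If $H^1(\widetilde\sC_\nu)=0$ for all $\nu$, then for general $t$ one has $H^1(\sC_t)=0$ and $h^0(\sC_t)=\sum_\nu h^0(\widetilde\sC_\nu)$.
\end{proposition}

\proof Normalize the labels at the $n$ smooth points. On the relative symmetric power, let $\mathcal J\subset L^{(N)}$ be the sheaf of sections that lie in $\cI(\sC_t)$ for $t\ne0$. It is flat, and so is $L^{(N)}/\mathcal J$. It suffices to show that the special fibre $\mathcal J_0$ is filtered by the direct images of the $\cI(\widetilde\sC_\nu)$. As before, the stalks of $\mathcal J$ are tensor products. So the only local computation needed is for variables near the node.

The functions on $xy=t$ have the $\C[t]$-basis $\xi_i=x^i$ for $i\ge0$, and $\xi_i=y^{-i}=t^{-i}x^i$ for $i<0$. Let $\lambda_-$ be the sum of the absolute values of the negative parts of $\lambda$. Put $Q_\lambda=t^{\lambda_-}P_\lambda$. By (J1), every exponent $\mu$ in $P_\lambda$ has $\mu_-\le\lambda_-$. So $Q_\lambda$ is regular, and the $Q_\lambda$ remain linearly independent at $t=0$. Hence the admissible $Q_\lambda$ form a basis of the local model of $\mathcal J$.

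Consider the component of the special fibre on which $a$ variables lie on the branch $y$ and the others on the branch $x$. Substituting $t/y$ for the first $a$ variables and using (J3), we find that $Q_\lambda$ restricts on it to
\begin{equation}\label{branch}
P_{[-\lambda_a,\dots,-\lambda_1]}(y)\,P_{[\lambda_{a+1},\lambda_{a+2},\dots]}(x)\quad\text{if }\lambda_a\le0\le\lambda_{a+1},
\end{equation}
and to zero otherwise. A condition on a nonexistent part is void. These restrictions determine an element of the special fibre, which is reduced.

For $0\le i\le r-1$, let $\mathcal O_i$ be the ideal of $C_0$ that is spanned near the node by the $\xi_m$ with $m\notin\{0,\dots,i-1\}$. Let $\mathcal S_i^N$ be the sheaf of symmetric tensors of $\mathcal O_i\otimes L$. Taking the coefficient of $\xi_i$ in one variable is a morphism of sheaves $\rho_i:\mathcal S_i^N\to\mathcal S_i^{N-1}$, with kernel $\mathcal S_{i+1}^N$. Suppose that $\lambda$ has no part in $\{0,\dots,i-1\}$. By (\ref{branch}), $Q_\lambda$ then lies in $\mathcal S_i$, and $\rho_i$ acts on it by deleting one part equal to $i$, or by zero if there is no such part.

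Filter $\mathcal J_0$ by the kernels of the powers of $\rho_0$. The map $\rho_0^m$ identifies $\ker\rho_0^{m+1}/\ker\rho_0^m$ with a subsheaf of $\mathcal S_1^{N-m}$. Filter this subsheaf in the same way using $\rho_1$, and continue up to $\rho_{r-2}$. We obtain one quotient for each window $\nu$. It is a subsheaf of $\mathcal S_{r-1}^{N-\#\nu}$, which is the direct image of the line bundle $L(-(r-1)p_+-p_-)^{(N-\#\nu)}$ on $\widetilde C^{(N-\#\nu)}$. By $(*)$ and (\ref{branch}), this subsheaf is locally spanned by the products $P_{\mu'}(y)P_\mu(x)$ with $\mu\ge c(\nu)$ and $\mu'\ge c'(\nu)$ admissible. It is therefore $\cI(\widetilde\sC_\nu)$.\qed

\subsection{Arbitrary surfaces}

Let $g\ge1$. Assume Theorem \ref{van} in genus $g-1$, and $\mathrm V(g,n,E')$ for $E'<E$. Consider a family of systems $\sC_t$ of excess $E$ over a smooth connected curve, and any point $t=0$ of the base. We claim that for large $m$
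\begin{equation}\label{const}
h^1(\sC_0[m])=h^1(\sC_t[m])\qquad\text{for general }t.
\end{equation}

The smooth affine curve $C\setminus p_1$, with its marked points and line bundle, has only trivial infinitesimal deformations. So over $R_l$ the family is obtained by regluing the formal disc at $p_1$. The gluing is an automorphism $\gamma:f(x)\mapsto u(x)f(v(x))$ of $R_l((x))$, with $u\equiv1$ and $v\equiv x$ modulo $t$. It is a finite product of exponentials $\exp(t^i\xi)$, where $i\ge1$ and $\xi$ is a first order differential operator with coefficients in $\C((x))$. Since $I_j^\times$ is stable under all the $\pw_i$ and $\ell_i$, the automorphism $\gamma$ preserves its completion tensored with $R_l$. It also raises the order of poles by a bounded amount.

Hence, if $b$ is the label of $\sC_0[m]$ at $p_1$, then $K_j=\gamma(\widehat I_j^b\otimes R_l)$ is a local condition, and the family is given by it. The module $M(K/tK)=W^b_{N+m}$ is stable for large $m$. So (\ref{const}) follows from Proposition \ref{lift}.

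Now let $\sC$ be any system of excess $E$. Choose $m_0$ large. By Proposition \ref{nodal}, there is a system $\sC'$ with the same genus, degree, labels and number of particles such that $H^1(\sC'[m_0])=0$. By Lemma \ref{tower}, $H^1(\sC'[m])=0$ for all $m\ge m_0$. The moduli space of pointed curves with a line bundle of degree $d$ is irreducible. So $\sC$ and $\sC'$ are members of a family over a smooth connected curve. Applying (\ref{const}) at both members gives $H^1(\sC[m])=0$ for large $m$. By Lemma \ref{tower}, $\mathrm V(g,n,E)$ holds. This completes the proof of Theorem \ref{van}.\qed

\section{Counting the states}\label{Count}

\subsection{Eigenvectors of the transfer matrix}

Let $\mathcal L$ be the $\C(z)$-vector space generated by symbols $[b]$, one for each label, with the relations
\begin{equation}\label{rel}
[b]=[b^+]+z[\sigma b].
\end{equation}
For a window $\nu$, put $\hat\nu=c(\nu)-(r-1)$. These are exactly the labels with entries in $\{0,\dots,r-1\}$. If $b_1=0$, iterating (\ref{rel}) expresses $[b]$ in terms of the $[\hat\nu+1]$. In particular
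\begin{equation}\label{relT}
[\hat\nu]=\sum_{\nu'}T_{\nu\nu'}(z)\,[\hat\nu'+1].
\end{equation}
We solve (\ref{rel}) by Grothendieck polynomials, following the Bethe ansatz of \cite{MS}. For $u=(u_1,\dots,u_k)$, put
\[
G_b(u)=\frac{\det\big(u_i^{\,b_j+j-1}(1-u_i)^{k-j}\big)}{\prod_{i<j}(u_j-u_i)}.
\]
Then $G_{0^k}=1$ and $G_{b+1}=u_1\cdots u_k\,G_b$.

\begin{lemma}\label{bethe}
If $u_i^{k+r}=q(1-u_i)^{k+1}$ for all $i$, and $z=(-1)^{k-1}q^{-1}\prod_iu_i/(1-u_i)$, then $G_b=G_{b^+}+zG_{\sigma b}$.
\end{lemma}

\proof Subtracting one column from the next shows that two consecutive indices $(m+1,m)$ can be replaced by $(m+1,m+1)$. Hence $G_{b+\delta_1}=G_{b^+}$. So $G_b-G_{b^+}$ is obtained from $G_b$ by replacing the first column with $u_i^{b_1}(1-u_i)^k$. Now multiply the $i$th row of $G_{\sigma b}$ by $u_i/(1-u_i)$. Its first $k-1$ columns become the last $k-1$ columns of $G_b$. Its last column becomes $u_i^{b_1+k+r}/(1-u_i)=q\,u_i^{b_1}(1-u_i)^k$.\qed

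We construct solutions as Puiseux series in $1/z$. Let $\beta=(k+1)/(k+r)$, and let $\phi(s)=s+\cdots$ be the power series that satisfies $\phi=s(1-\phi)^\beta$. For a set $S=\{\zeta_1,\dots,\zeta_k\}$ of $(k+r)$th roots of unity, take $u_i=\phi(\epsilon\zeta_i)$ and $q=\epsilon^{k+r}$. The remaining equation reads
\begin{equation}\label{zeps}
z=(-1)^{k-1}\omega_S\,\epsilon^{-r}(1+O(\epsilon)),
\end{equation}
and it has $r$ solutions $\epsilon$ of order $z^{-1/r}$. We identify $(S,\epsilon)$ with $(\eta S,\eta^{-1}\epsilon)$ for $\eta^{k+r}=1$. This leaves $\frac r{k+r}\binom{k+r}k=\binom{k+r-1}k$ solutions $u$. For each of them put $A(u)=1/(u_1\cdots u_k)$.

\begin{proposition}\label{cyclic}
The $A(u)$ are distinct, and they are the eigenvalues of $T(z)$. The space $\mathcal L$ is spanned by the constant labels.
\end{proposition}

\proof Multiplying the equations of Lemma \ref{bethe} gives $q=(-1)^{k+1}A^{r-1}z^{-k-1}$. So two solutions with the same $A$ can be written with the same $\epsilon$, and with sets $S$ and $S'$. Then $\prod_S\phi(s\zeta)=\prod_{S'}\phi(s\zeta)$ identically in $s$. By Lagrange inversion,
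\[
\log\frac{\phi(s)}s=\sum_{m\ge1}\frac{(-1)^m}m\binom{m\beta}ms^m .
\]
For $m\le k$ the coefficients are nonzero, because $k+1$ and $k+r$ are coprime and so $m\beta\notin\Z$. Thus $S$ and $S'$ have the same first $k$ power sums, and $S=S'$.

By (\ref{relT}), $(G_{\hat\nu}(u))_\nu$ is an eigenvector of $T$ with eigenvalue $A(u)$. This accounts for all the eigenvalues, so $T$ is invertible. Hence, by (\ref{relT}) and its translates, the $[\hat\nu]$ span $\mathcal L$, and $\dim\mathcal L\le\binom{k+r-1}k$. The linear forms $[b]\mapsto G_b(u)$ take the values $A(u)^{-m}$ on $[m^k]$. By Vandermonde's determinant, the $[m^k]$ span a space of dimension at least $\binom{k+r-1}k$.\qed

We write $B(u)$ for the coefficient of $A(u)^d$ in (\ref{sphere}), and $s_b(S)$ for the Schur polynomial $\det(\zeta_i^{b_j+j-1})/\det(\zeta_i^{j-1})$. Then $G_b(u)=\epsilon^{|b|}(s_b(S)+O(\epsilon))$. Put also $\Pi_S=\prod_{\zeta\in S,\zeta'\notin S}|\zeta-\zeta'|$.

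Let $Z(a,b;d)$ be the generating function, by number of parts, of the admissible $\lambda$ such that $\lambda\ge a$ and $[d-\lambda_N,\dots,d-\lambda_1]\ge b$. For large $d$ it satisfies (\ref{rel}) in each label. Adding a constant to a label amounts to subtracting it from $d$. So Proposition \ref{cyclic} and (\ref{sphere}) give, for large $d$,
\begin{equation}\label{two}
Z(a,b;d)=\sum_uA^dB\,G_aG_b .
\end{equation}

\begin{lemma}\label{handle}
Let $\Theta(u)=\sum_\nu z^{\#\nu}G_{c(\nu)}G_{c'(\nu)}$. Then $B\Theta=1$, and
\[
\Theta=\epsilon^{kr}\Big(\frac r{k+r}\,\omega_S^r\,\Pi_S+O(\epsilon)\Big).
\]
\end{lemma}

\proof The trace of $T^d$ counts the admissible configurations on a ring of $d$ orbitals. Sort them by their content $\nu$ in the orbitals $0,\dots,r-2$. By $(*)$ and (\ref{two}), for large $d$,
\[
\sum_uA^d=\sum_\nu z^{\#\nu}Z(c(\nu),c'(\nu);d)=\sum_uA^dB\Theta .
\]
The $A(u)$ are distinct, so $B\Theta=1$.

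Let $j=\#\nu$ and $a=(\nu_1,\dots,\nu_j,(r-1)^{k-j})$. As $\nu$ varies, $a$ runs over the labels with entries in $\{0,\dots,r-1\}$. We have $c(\nu)=\sigma^ja$, so Lemma \ref{bethe} gives $z^jG_{c(\nu)}=\epsilon^{|a|}(s_a+O(\epsilon))$. We also have $c'(\nu)=(r-a_k,\dots,r-a_1)$, so $s_{c'(\nu)}=\omega_S^r\,\overline{s_a}$. It remains to compute $\sum_a|s_a(S)|^2$.

The numerators of the $s_a$ are the maximal minors of the matrix $(\zeta_i^m)$, with $m\in\Z/(k+r)$, that avoid the column $m=-1$. By the Cauchy--Binet formula, the squared moduli of all the maximal minors add up to $(k+r)^k$. They are invariant under rotation of the columns. So those that avoid a given column contribute the fraction $r/(k+r)$ of this total. Finally $(k+r)^k=\Pi_S\prod_{i<j}|\zeta_i-\zeta_j|^2$.\qed

\subsection{The dimension formula}

The following statement includes pinned quasiholes.

\begin{theorem}\label{general}
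Given $g$, $n$ and $E$, every system with sufficiently many particles satisfies
\begin{equation}\label{dim}
h^0(\sC)=[z^N]\sum_uA^dB^{1-g}\prod_aG_{b^a}.
\end{equation}
\end{theorem}

\proof By Lemma \ref{handle}, the term of $u$ on the right side equals
\begin{equation}\label{lead}
\epsilon^{-rN-E}\Big(\omega_S^{\,r(g-1)-d}\Big(\frac{r\,\Pi_S}{k+r}\Big)^{g-1}\prod_as_{b^a}(S)+O(\epsilon)\Big).
\end{equation}
By (\ref{zeps}), the right side of (\ref{dim}) therefore vanishes for $E<0$.

Let $g=0$. The case $n=1$ is (\ref{two}) with $b=0^k$. We proceed by induction on $n$ and then on $E$, starting from Lemma \ref{crude}. Call the difference of the two sides of (\ref{dim}) the defect. For bounded excess and large $N$, the defect satisfies (\ref{rel}) in the label $b$ at $p_1$, where multiplication by $z$ means lowering $N$ by one. This follows from (\ref{ES}) and Theorem \ref{van} for the left side, and from Lemma \ref{bethe} for the right side.

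There are finitely many labels up to translation. For each of them, Proposition \ref{cyclic} gives an identity
\[
(z^e+\text{lower powers of }z)\,[b]=\sum_mq_m(z)\,[m^k],
\]
with polynomials $q_m$, which is a finite $\C[z]$-linear combination of the relations (\ref{rel}). Apply it to the defect with $N+e$ particles. The right side vanishes by induction on $n$. The term $z^e$ gives the defect of $\sC$. The lower powers give systems with more than $N$ particles, hence with smaller excess, and their defects vanish by induction on $E$. So the defect of $\sC$ is zero.

Let $g\ge1$. Since $H^1$ vanishes, $h^0$ is constant in connected families. So it can be computed by Proposition \ref{nodal}. Passing from genus $g-1$ to genus $g$ thus multiplies the term of $u$ by $\Theta=B^{-1}$.\qed

\noindent{\it Proof of Theorem \ref{main}.} Take one marked point, with label $0^k$, in Theorem \ref{general}. This gives the formula, and assertion 1 was observed after (\ref{lead}). For $g=1$ the sum is the trace of $T^d$, which proves assertion 3.

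For $E=0$ we have $d-r(g-1)=rN/k$. By (\ref{zeps}), $\epsilon^{-rN}$ has leading term $(-1)^{(k-1)N}\omega_S^{-N}z^N$. Each set $S$ gives $r$ values of $\epsilon$, and each solution $u$ arises $k+r$ times. So the sum over $u$ of the leading coefficients in (\ref{lead}) is $r/(k+r)$ times the sum over $S$. This is the formula in assertion 2. If $k$ divides $N$, the extra factor is $1$.\qed

\section{Conclusion and perspectives}\label{Concl}

\subsection{The clustering property on a surface}

On the sphere, (\ref{fact}) says that fusing $k$ particles of a ground state gives a smaller ground state. The same correspondence holds on every surface, although there are now many ground states.

\begin{corollary}
Fix $g$ and $E$, and let $N$ be large. For every $(C,L)$ of excess $E$ and every $p\in C$, setting $k$ variables equal to $p$ defines a surjection
\[
\cH_{N+k}(C,L(rp))\to\cH_N(C,L).
\]
It is bijective if $E=0$.
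\end{corollary}

\proof The map is $\rho^k$ at $p$. Its kernel sheaf is filtered by the sheaves of systems of excess less than $E$. These have $H^1=0$ by Theorem \ref{van}. If $E=0$, they also have $H^0=0$ by Theorem \ref{general}.\qed

Theorem \ref{van} also shows that, in the same range, the spaces $\cH_N(C,L)$ form a vector bundle over the base of any family of pairs $(C,L)$. For $E=0$, formula (\ref{lead}) shows that a pinned quasihole with label $b$ enters the Verlinde sum through the Schur polynomial $s_b(S)$.

\subsection{Open questions}

Our bound $N_0$ is not effective, and it depends on $E$. We expect that a bound depending only on $g$, $k$ and $r$ works for all $E\ge0$. We have treated bosonic states only, and the fermionic states obtained by multiplying by a Jastrow factor remain to be counted. On an elliptic curve, the wheel conditions for Macdonald polynomials used in \cite{CDL} have a natural analogue, and the count should be the same. Finally, Theorem \ref{main} suggests looking for a direct relation between the ground states and the theta functions of level $k$ on the moduli space of bundles of rank $r$. For $r=2$ such a relation is provided by \cite{Th}.

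\end{document}
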